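\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}

\title{Generalized knot groups determine knots in every 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Kelly--Wada groups $G_n(K)$ make sense for a knot in any closed
orientable $3$--manifold $Y$. Consider knots whose exteriors are
irreducible and are not solid tori. We prove that for each $n\ge23$ the
group $G_n(K)$ determines $K$, with finitely many exceptions in each
$Y$, and that for large $n$ there are no exceptions. For any given $n$,
exceptions occur in some hyperbolic homology sphere.
\end{abstract}
\maketitle

\section{The generalized knot group in a $3$--manifold}

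Kelly \cite{K} and Wada \cite{Wa} attached groups $G_n$ to a link in
$S^3$ by raising the conjugating generator in each Wirtinger relation to
the $n$th power. Nelson and Neumann \cite{NN} showed that $G_2$
classifies knots in $S^3$ up to reflection, and outlined an argument for
$n>2$. (Other groups classifying knots in $S^3$ had been built by Conway
and Gordon \cite{CG}.) Their method is to recover the exterior from the
group and then apply the theorem of Gordon and Luecke \cite{GL}.

In other $3$--manifolds that last step is not available. Inequivalent
knots can have homeomorphic exteriors \cite{Ma,BHW}. The oriented knot
complement conjecture \cite[Problem 1.81(D)]{Ki} says that this cannot
happen if orientations are respected. Lee \cite{L} has recently proved it
for manifolds with finite fundamental group, and lists the other known
cases. We do not settle that conjecture. We show that the theorem of
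Nelson and Neumann extends to all closed orientable $3$--manifolds
without it, even to knots that their exteriors fail to determine.

Let $L$ be a link in a closed connected orientable $3$--manifold $Y$,
with exterior $X$, peripheral subgroups $P_j\cong\Z^2$ and meridians
$\mu_j\in P_j$. We call $L$ \emph{essential} if $X$ is irreducible, has
incompressible boundary, and is not $T^2\times I$. For a knot this says
that $X$ is irreducible and not a solid torus, the usual hypothesis in
the knot complement conjecture. Put
$$A_j=P_j+\Z\,\frac{\mu_j}{n}\ \subset\ P_j\otimes\mathbb Q ,$$
and define $G_n(L)$ by amalgamating each $A_j$ to $\pi_1(X)$ along
$P_j$. For $Y=S^3$ this is Wada's topological description of $G_n$, used
in \cite{NN}. We regard $G_n(L)$ as an abstract group, with no marked
elements or subgroups. Two knots in $Y$ are \emph{equivalent} if a
homeomorphism of $Y$, of either orientation, takes one to the other.

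\begin{theorem}\label{main}
Let $Y$ be a closed connected orientable $3$--manifold.
\begin{enumerate}
\item There is a finite set $\mathcal E$ of equivalence classes of knots
in $Y$ with the following property. If $K$ and $K'$ are essential knots
in $Y$ and $G_n(K)\cong G_n(K')$ for some $n\ge23$, then $K$ and $K'$ are
equivalent or both lie in $\mathcal E$.
\item There is a number $N(Y)$ such that, for each $n\ge N(Y)$, the group
$G_n$ is a complete invariant of essential knots in $Y$.
\item If $Y$ is hyperbolic with systole $s$, one can take
$N(Y)=\max\{62,\,29+2\pi/s\}$.
\end{enumerate}
\end{theorem}

Some restriction on the knots is needed. The two trefoils in a ball have
the same groups, and they are inequivalent if $Y$ is chiral. The set
$\mathcal E$ is needed too, and the bound in (3) has the right order.

\begin{theorem}\label{examples}
\begin{enumerate}
\item For every $k$ there is a hyperbolic integral homology sphere
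containing inequivalent hyperbolic knots $K$ and $K'$ with homeomorphic
exteriors and with $G_n(K)\cong G_n(K')$ for all $n\le k$.
\item There are a constant $\kappa>0$ and closed hyperbolic manifolds of
arbitrarily small systole $s$, each containing inequivalent hyperbolic
knots with isomorphic groups $G_n$ for some $n\ge\kappa/s$.
\end{enumerate}
\end{theorem}

In particular, the unoriented form of the Gordon--Luecke theorem fails
for homology spheres.

Theorem \ref{main} rests on two propositions. The first says exactly what
$G_n$ remembers. We write $\Delta$ for the distance between slopes, that
is, the absolute value of their intersection number.

\begin{proposition}\label{group}
Let $L\subset Y$ and $L'\subset Y'$ be essential links, with exteriors
$X$ and $X'$, and let $n\ge3$. Then $G_n(L)\cong G_n(L')$ if and only if
there is a homeomorphism $h\colon X\to X'$ such that
$$\Delta(h(\mu),\mu')\equiv0\pmod n$$
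for the meridians $\mu,\mu'$ of each pair of corresponding boundary tori.
The ``if'' part holds for all $n\ge1$.
\end{proposition}

A \emph{knot manifold} will mean a compact connected orientable
irreducible $3$--manifold whose boundary is one incompressible torus. Its
Dehn filling along a slope $\alpha$ is written $X(\alpha)$.

\begin{proposition}\label{surgery}
Fix closed orientable $3$--manifolds $Y$ and $Y'$, and consider triples
$(X,\alpha,\beta)$ in which $X$ is a knot manifold, $X(\alpha)$ is
homeomorphic to $Y$, and $X(\beta)$ is homeomorphic to $Y'$. Up to
homeomorphism only finitely many triples have
$\Delta(\alpha,\beta)\ge23$. If $Y=Y'$ is hyperbolic with systole $s$,
then every triple has $\Delta(\alpha,\beta)<\max\{62,\,29+2\pi/s\}$.
\end{proposition}

For hyperbolic $X$ the finiteness, with the same constant, is due to
Cooper and Lackenby \cite{CL}, and we use their theorem. A related
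finiteness result, in which $X$ is fixed and $Y$ varies, is due to
Ichihara \cite{I}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K$ and $K'$ are inequivalent essential knots and that
$G_n(K)\cong G_n(K')$ with $n\ge23$. Take $h$ as in Proposition
\ref{group}. It does not match the meridians, since otherwise it would
extend to an equivalence. So $(X,\mu,h^{-1}\mu')$ is a triple as in
Proposition \ref{surgery}, with $Y'=Y$, whose distance is a positive
multiple of $n$. There are finitely many such triples. Each determines
both knots up to equivalence, and its distance is an upper bound for $n$.
\end{proof}

\section{The group and the exterior}

We prove Proposition \ref{group}. The subgroup $nA=\Z\mu+nP$ of $P$
consists of the classes whose intersection number with $\mu$ is divisible
by $n$. Two primitive classes give the same subgroup exactly when their
distance is divisible by $n$. Since $nA$ determines $A$, this proves the
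``if'' part.

For the converse we follow the plan of \cite{NN}, which is to show that
the defining amalgam is canonical. We do this directly, without JSJ
theory for groups, using Stallings' construction in the following form
\cite[Proposition 2.3.1]{CS}.

\begin{quote}
Let $M$ be compact, orientable and irreducible. Suppose $\pi_1(M)$ acts
without inversions on a tree, and the group of each boundary component
fixes a vertex. Then there is an equivariant map from $\widetilde M$ to
the tree, transverse to the midpoints of edges, such that the preimage of
the midpoints covers a closed incompressible surface $F$ in the interior
of $M$ with no sphere components.
\end{quote}
The group of each component of $F$ fixes an edge, and the group of each
component of $M-F$ fixes a vertex. The surface may be empty.

Identify $G_n(L)$ and $G_n(L')$ with one group $G$, and let $\cT$ and
$\cT'$ be the Bass--Serre trees of the two amalgams. The tree $\cT$ has
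\emph{exterior vertices}, stabilized by conjugates of $\pi_1(X)$, and
\emph{core vertices}, stabilized by conjugates of the $A_j$. The
stabilizer $A$ of a core vertex $v$ permutes the $n$ edges at $v$
transitively, and these edges have a common stabilizer $P$. Thus $v$ is
the only vertex fixed by $A$. The stabilizer of an exterior vertex is
nonabelian, so it too fixes only one vertex. The same holds for $\cT'$.

\begin{lemma}\label{elliptic}
The stabilizer $A$ of a core vertex $v$ of $\cT$ fixes a vertex of
$\cT'$.
\end{lemma}
\begin{proof}
Let $\chi\colon G\to\Z/n$ vanish on $\pi_1(X)$ and send each $\mu_j/n$ to
$1$. Give the exterior vertex $g\pi_1(X)$ the color $\chi(g)$. Each core
vertex then has one neighbor of each color, and $\ker\chi$ is the
fundamental group of $n$ copies of $X$ glued along their boundaries.

For colors $i\ne j$, delete from $\cT$ the exterior vertices of all other
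colors, and let $\cT_{ij}$ be the component containing $v$ of what is
left. Its stabilizer $\Gamma_{ij}$ in $\ker\chi$ contains $P$. It is the
fundamental group of the double of $X$, a closed irreducible manifold.
Since $n\ge3$ we have three colors $0,1,2$, and
$\cT_{01}\cap\cT_{02}\cap\cT_{12}=\{v\}$. Hence
$$\Gamma_{01}\cap\Gamma_{02}\cap\Gamma_{12}=A\cap\ker\chi=P .$$

Suppose some $g\in P$ acts hyperbolically on $\cT'$. Let $e$ be an edge
on its axis, with stabilizer $E\cong\Z^2$. Collapse all edges of $\cT'$
outside the orbit $\Gamma_{ij}e$. The element $g$ is still hyperbolic on
the resulting $\Gamma_{ij}$--tree, so Stallings' construction gives a
nonempty surface in the double. It follows that $E\cap\Gamma_{ij}$
contains a closed surface group, and so has finite index in $E$. Using
all three pairs of colors, $E\cap P$ has rank two. A power of $g$
therefore fixes $e$, a contradiction.

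So every element of $P$, and hence of $A$, is elliptic. As $A$ is
finitely generated, it fixes a vertex.
\end{proof}

\begin{lemma}\label{core}
The trees $\cT$ and $\cT'$ have the same core vertex stabilizers and the
same exterior vertex stabilizers.
\end{lemma}
\begin{proof}
Let $v$, $A$ and $P$ be as above. Suppose that $A$ fixes an exterior
vertex of $\cT'$, so that after conjugation $A\subset\pi_1(X')$. By Lemma
\ref{elliptic}, with the trees exchanged, Stallings' construction applies
to the action of $\pi_1(X')$ on $\cT$. It gives a union of tori
$F\subset X'$, and an equivariant map to $\cT$ from the tree
$\mathcal D$ dual to the preimage of $F$ in $\widetilde{X}'$.

A vertex of $\mathcal D$ over $v$ has stabilizer inside $A$, so the
corresponding piece of $X'$ cut along $F$ is $T^2\times I$. Since $X'$ is
not $T^2\times I$, one end of this piece lies in $F$. The stabilizer is
therefore a rank two subgroup of $P$.

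The image of $\mathcal D$ is an $A$--invariant subtree of $\cT$, so it
contains the unique fixed point $v$ of $A$. By the last paragraph, a
finite index subgroup of $A$ fixes a vertex of $\mathcal D$. Then $A$
itself fixes a vertex of $\mathcal D$, which must lie over $v$. This
gives $A\subset P$, which is false.

Thus $A$ lies in a core vertex stabilizer $A'$ of $\cT'$. By symmetry
$A'$ fixes a vertex of $\cT$, which can only be $v$. So $A=A'$.

Now let $w$ be the exterior vertex of $\cT$ with stabilizer $\pi_1(X)$,
and apply Stallings' construction to the action of $\pi_1(X)$ on $\cT'$.
The group of each resulting torus fixes a core vertex of $\cT'$, and
hence a core vertex of $\cT$. It also fixes $w$, so it fixes an edge at
$w$. The torus is then homotopic into $\partial X$, and so is boundary
parallel \cite[Lemma 5.3]{W}. Some complementary piece therefore carries
all of $\pi_1(X)$, and $\pi_1(X)$ fixes a vertex $w'$ of $\cT'$. This is
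an exterior vertex, since $\pi_1(X)$ is nonabelian. Symmetry shows as
before that $w$ and $w'$ have the same stabilizer.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{group}]
After conjugation $\pi_1(X)=\pi_1(X')$, with fixed vertices $w$ and
$w'$. Let $v$ be a core vertex adjacent to $w$, with groups
$P\subset A$, and let $v'$ be the core vertex of $\cT'$ with stabilizer
$A$. Then $P$ fixes the path from $w'$ to $v'$, so it lies in a
peripheral subgroup of $X'$. The same is true with $X$ and $X'$
exchanged. By Waldhausen's theorem \cite[Corollary 6.5]{W}, an
isomorphism between the groups of two irreducible, boundary irreducible
Haken manifolds that respects the peripheral structure is induced by a
homeomorphism. Let $h\colon X\to X'$ be this homeomorphism.

Suppose $v'$ is adjacent to $w'$. The stabilizer of the edge between them
contains $P$ and has index $n$ in $A$, so it equals $P$. Hence
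$\Z\mu+nP=nA=\Z\mu'+nP$, which is the required congruence.

Otherwise $P$ fixes two edges at some exterior vertex of $\cT'$. Two
boundary planes of $\widetilde{X}'$ then have commensurable stabilizers,
so $X'$ is finitely covered by $T^2\times I$ and is the twisted
$I$--bundle over the Klein bottle. In this case all edges of $\cT'$ have
stabilizer $P$, which is normal in $G$ and is centralized by all core
vertex stabilizers. So each element of $G$ acts on $P$ in the same way as
some element of $\pi_1(X')$. It follows that $nA$ is $\Z\mu'+nP$ or its
image under the covering involution of the boundary torus over the Klein
bottle. That involution extends over $X'$, and we compose $h$ with the
extension if necessary.
\end{proof}

\section{The surgeries of large distance}

We prove Proposition \ref{surgery}. Call a slope $\alpha$ on a knot
manifold $X$ \emph{relevant} if $X(\alpha)$ is homeomorphic to $Y$ or
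$Y'$. All bounds and finite lists in this section depend only on $Y$ and
$Y'$, and lists are taken up to homeomorphism.

We use the classical JSJ decomposition, along tori only. Write $Q$ for
the twisted $I$--bundle over the Klein bottle. We need the following
standard facts; see \cite[Sections 1.5--1.7]{AFW} and
\cite[Theorem 2.3]{H}.
\begin{itemize}
\item Suppose a family of incompressible tori cuts a manifold into
hyperbolic and Seifert pieces, none of them $T^2\times I$. It is the JSJ
family if and only if on none of the tori do fibrations of the two sides
have the same fiber slope.
\item A Seifert manifold with nonempty boundary, other than
$S^1\times D^2$, $T^2\times I$ and $Q$, has one fibration up to isotopy.
The manifold $Q$ has two. Their fiber slopes are at distance $1$, and
each is the boundary slope of a horizontal annulus for the other
fibration.
\item A closed manifold has finitely many Seifert fibrations up to
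isomorphism, apart from fibrations over $S^2$ with at most two singular
fibers.
\end{itemize}
Let $S$ be the JSJ piece of $X$ containing $\partial X$. Let $s$ be the
least length of a closed geodesic in a hyperbolic JSJ piece of $Y$ or
$Y'$, ignoring either manifold if it is reducible. If there is no such
piece, put $s=\infty$. Put $\Lambda=\max\{62,\,29+2\pi/s\}$.

\begin{lemma}\label{hyp}
Suppose $S$ is hyperbolic. Then $X$ has finitely many relevant slopes,
and any two are at distance less than $\Lambda$. If two are at distance
at least $23$, then $X$ belongs to a finite list.
\end{lemma}
\begin{proof}
Let $\hat L(\alpha)$ be the length of $\alpha$ on a cusp torus rescaled
to have area $1$. If $\hat L(\alpha)\ge7.823$, then $S(\alpha)$ is
hyperbolic and the core of the filling is a geodesic of length less than
$2\pi/(\hat L(\alpha)^2-28.78)$; see \cite{HK} and
\cite[Corollary 6.13]{FPS}. In that case $S(\alpha)$ is a JSJ piece of
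$X(\alpha)$. So every relevant slope has $\hat L(\alpha)^2<\Lambda$. The
first assertion follows, since
$\Delta(\alpha,\beta)\le\hat L(\alpha)\hat L(\beta)$.

The maximal cusp torus at $\partial X$ has area at least $\sqrt3$
\cite{A}. If $\Delta(\alpha,\beta)\ge23$, then one of the two slopes, say
$\alpha$, has length at least $(23\sqrt3)^{1/2}>6.31>2\pi$ on this torus.
By the $2\pi$ theorem and geometrization, $S(\alpha)$ is hyperbolic. It
is thus a JSJ piece of $Y$ or $Y'$. For a given manifold and a given
$\epsilon>0$, only finitely many pairs consisting of a hyperbolic
manifold and a slope of length at least $2\pi+\epsilon$ have that
manifold as their filling \cite[Theorem 4.1]{CL}. So $(S,\alpha)$ belongs
to a finite list. If $S\ne X$, there are also only finitely many isotopy
classes of homeomorphisms from $S(\alpha)$ to the piece. Hence $X$
belongs to a finite list.
\end{proof}

Now suppose $S$ is Seifert fibered. Fix a fibration, with fiber $f$, and
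put $d(\alpha)=\Delta(\alpha,f)$. Let $T_1,\dots,T_r$ be the boundary
tori of $S$ other than $\partial X$. Mark a direction in each
$H_1(T_i;\mathbb R)$ using the piece of $X$ on the other side of $T_i$,
which may be $S$ again. If that piece is hyperbolic, take the direction
perpendicular to $f$ in its cusp metric. If it is Seifert fibered, take
its fiber. A marked direction is never that of $f$, so it is spanned by
$\sigma_i+x_if$, where $\sigma_i$ is a section curve and
$x_i\in\mathbb R$.

For $\alpha\ne f$ the fibration extends over $S(\alpha)$, and the core of
the filling is a fiber of multiplicity $d(\alpha)$. Let $e(\alpha)$ be
the Euler number of $S(\alpha)$ relative to the marked directions. Up to
sign, this is the sum of the Seifert fractions and the $x_i$. Only the
fraction of the core depends on $\alpha$, so
\begin{equation}\label{euler}
\Delta(\alpha,\beta)=d(\alpha)\,d(\beta)\,|e(\alpha)-e(\beta)| .
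\end{equation}
Two slopes $u,u'\ne f$ on a torus have coordinates $x,x'$ with
\begin{equation}\label{coord}
|x-x'|=\frac{\Delta(u,u')}{\Delta(u,f)\,\Delta(u',f)} .
\end{equation}
When a neighboring piece is $Q$ we choose one of its two fibers once and
for all. By \eqref{coord}, the other choice would change $e$ by at most
$1$.

\begin{lemma}\label{seifert}
Suppose $S$ is Seifert fibered, $\alpha\ne f$ is relevant, and
$S(\alpha)$ is not a solid torus. Then $d(\alpha)$ and $|e(\alpha)|$ are
bounded. If $d(\alpha)\ge2$ or $|e(\alpha)|>2$, then $X$ belongs to a
finite list.
\end{lemma}
\begin{proof}
Write $d=d(\alpha)$ and $e=e(\alpha)$.

First suppose $S=X$. Then $X$ is the exterior of a fiber in a fibration
of $Y$ or $Y'$. This leaves finitely many possibilities for $(X,d,e)$,
unless the base is $S^2$ with at most two cone points. In that case $X$
fibers over a disk with two cone points, of orders $p$ and $q$, and
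$d=1$. Either $e=0$ or $|H_1(X(\alpha))|=pq|e|$. This bounds $|e|$, and
it bounds $p$ and $q$ if $|e|>2$.

Next suppose $S\ne X$ and the JSJ tori of $X$ are also those of
$X(\alpha)$, with $S(\alpha)\ne T^2\times I$. Then $X$ is the exterior of
a fiber in a JSJ piece of $Y$ or $Y'$, and the markings come from the
neighboring pieces. Again there are finitely many possibilities for
$(X,d,e)$.

By the facts listed above, two cases remain. In the first,
$S(\alpha)=Q$ and its other fibration matches a fibration of the
neighboring piece. Then $d\le2$. The Euler number relative to the
matching slope is $0$, so $|e|\le1$. The torus $\partial S(\alpha)$ is
vertical in one of finitely many fibrations of JSJ pieces of $Y$ or $Y'$.
A compact $2$--orbifold contains finitely many simple closed curves up to
homeomorphisms fixing its boundary and cone points. So there are finitely
many such tori up to homeomorphism of $Y$ or $Y'$, and $X$ belongs to a
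finite list.

In the last case $S(\alpha)=F\times I$ for a torus $F$. Then $d=1$, and
$X$ is the exterior of the curve $f\subset F$. If we write both marked
directions in a single basis $\sigma,f$ of $H_1(F)$, then
$|e|=|x_1-x_2|$.

Suppose the two ends of $F\times I$ are glued to each other. Then
$X(\alpha)$ is a torus bundle, say with monodromy $\phi$, and the marked
slopes are $\phi f$ and $\phi^{-1}f$. From
$\phi+\phi^{-1}=(\tr\phi)I$ and \eqref{coord} we get
$$|e|=|\tr\phi|/\Delta(\phi f,f).$$
The trace is bounded, since $|2-\tr\phi|$ is either zero or the order of
the torsion of $H_1(X(\alpha))$. So $|e|$ is bounded. If $|e|>2$, the
positive integer $\Delta(\phi f,f)$ is bounded too. In a basis beginning
with $f$, this integer is the absolute value of the lower left entry of
$\phi$. Changing the second basis vector reduces the upper left entry
modulo this integer, and the trace and determinant give the other two
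entries. So $(\phi,f)$, and hence $X$, belongs to a finite list.

Otherwise the two sides of $F\times I$ are pieces of $X$ other than $S$.
If they have matching fibrations, then $|e|\le2$ and we are done. If not,
$F$ is a JSJ torus of $X(\alpha)$. Each side gives a quadratic form $q_i$
on $H_1(F)$. For a hyperbolic side it is the squared length in the cusp
metric of area $1$, and for a Seifert side it is the squared distance to
the chosen fiber. The pair $(q_1,q_2)$ belongs to a finite list. The
numbers $a_i=q_i(f)$ are positive, and hence bounded away from zero. By
the definition of the markings,
$q_i(uf+v\sigma)\ge a_i(u-x_iv)^2$ for all real $u,v$. Taking
determinants gives
$$a_1a_2\,e^2\le\det(q_1+q_2).$$
This bounds $|e|$. If $|e|>2$ it also bounds $a_1$ and $a_2$, and shows
that $q_1+q_2$ is positive definite. There are then finitely many
possible curves $f$ on $F$, so $X$ belongs to a finite list.
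\end{proof}

The filling $S(\alpha)$ with $\alpha\ne f$ is a solid torus exactly when
$d(\alpha)=1$ and $S$ is a cable space, fibered over an annulus with one
cone point of some order $q\ge2$. In that case the closure $X_1$ of $X-S$
is a knot manifold with fewer JSJ pieces. We have
$X(\alpha)=X_1(\alpha_1)$, where $\alpha_1$ is the meridian of
$S(\alpha)$ and $\Delta(\alpha_1,f)=q$. For two such slopes,
\begin{equation}\label{cable}
\Delta(\alpha_1,\beta_1)=q^2\Delta(\alpha,\beta).
\end{equation}

\begin{proof}[Proof of Proposition \ref{surgery}]
We first check that each $X$ has finitely many relevant slopes. If $S$ is
hyperbolic this is in Lemma \ref{hyp}. If $S$ is Seifert fibered, Lemma
\ref{seifert} shows that only finitely many relevant slopes fail to make
$S(\alpha)$ a solid torus. By \eqref{cable}, the others inject into the
relevant slopes of $X_1$, and we use induction on the number of pieces.

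Now let $(X,\alpha,\beta)$ be a triple with $\Delta(\alpha,\beta)\ge23$.
Call it \emph{cabled} if $S$ is a cable space and
$d(\alpha)=d(\beta)=1$. We claim that if it is not cabled then $X$
belongs to a finite list. For hyperbolic $S$ this is Lemma \ref{hyp}. For
Seifert fibered $S$ it is Lemma \ref{seifert} if $d(\alpha)\ge2$ or
$d(\beta)\ge2$. Otherwise neither slope is $f$, since their distance
exceeds $1$, and so $d(\alpha)=d(\beta)=1$. By \eqref{euler}, one of
$|e(\alpha)|$ and $|e(\beta)|$ exceeds $2$, and Lemma \ref{seifert}
applies again. This proves the claim. By the first paragraph, there are
finitely many triples of distance at least $23$ that are not cabled.

A cabled triple gives a triple $(X_1,\alpha_1,\beta_1)$ with fewer pieces
and at least four times the distance. Repeating this, we reach one of the
finitely many triples that are not cabled, and so the number of steps is
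bounded. Each step can be reversed in only finitely many ways. Indeed,
$\alpha_1$ and $\beta_1$ are at the same distance from $f$, so $f$ is
parallel to $\alpha_1+\beta_1$ or $\alpha_1-\beta_1$. The manifold $X$ is
the exterior of the curve $f\subset\partial X_1$ in $X_1(\alpha_1)$, and
it has finitely many relevant slopes. This proves the finiteness.

Finally, let $Y=Y'$ be hyperbolic, and consider any triple. If $S$ is
hyperbolic then $\Delta(\alpha,\beta)<\Lambda$ by Lemma \ref{hyp}.
Suppose $S$ is Seifert fibered. A relevant slope other than $f$ must fill
$S$ to a solid torus, as $Y$ is neither toroidal nor Seifert fibered. So
either $\Delta(\alpha,\beta)\le1$ or the triple is cabled, and in the
second case we use \eqref{cable} and induction.
\end{proof}

\section{The exceptional knots}

We prove Theorem \ref{examples} by filling a link exterior that has a
symmetry permuting its cusps. Symmetries of a manifold with several cusps
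were used to produce cosmetic surgeries by Bleiler, Hodgson and Weeks
\cite{BHW} and by Ichihara, Jong and Masai \cite{IJ}; Ren \cite{R} has
recently given infinite families of cosmetic surgeries. Here we also need
to control the homology and the distance between the slopes.

Place the Borromean rings as three congruent ellipses in the coordinate
planes of $\mathbb R^3\subset S^3$, so that they are permuted cyclically
by
$$c(x,y,z)=(-y,-z,-x).$$
The map $c$ has order $6$ and reverses orientation. The group
$\langle c\rangle$ acts freely off the circle
$O=\{x=y=z\}\cup\{\infty\}$, which is the axis of the rotation $c^2$. Let
$B$ be an invariant exterior of the rings, with boundary tori
$T_0,T_1,T_2$ numbered so that $c(T_i)=T_{i-1}$. Their meridians
$\mu_0,\mu_1,\mu_2$ form a basis of $H_1(B)$.

As the linking numbers vanish, the second lower central quotient of
$\pi_1(B)$ is $\bigwedge^2H_1(B)$. So a null-homologous loop in $B$ has
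three \emph{coordinates}, in the basis $\mu_1\wedge\mu_2$,
$\mu_2\wedge\mu_0$, $\mu_0\wedge\mu_1$. The image of $H_1(T_i)$ in
$H_1(B)$ is $\Z\mu_i$. Hence a homeomorphism of $B$ permutes the
coordinates, up to signs, in the same way as it permutes the tori.

\begin{lemma}\label{link}
There is a genus one surface $\Sigma\subset B$ with connected boundary
$l$ such that the six surfaces $c^j\Sigma$ are disjoint, $l$ has
coordinates $(1,2,3)$, and the exterior $W$ of $\bigcup_jc^jl$ in $B$ is
hyperbolic.
\end{lemma}
\begin{proof}
Let $B_0$ be an invariant exterior of $O$ in $B$. Choose
$a,b\in\pi_1(B_0)$ so that $[a,b]$ has coordinates $(1,2,3)$, and
represent them by a wedge of two circles in $B_0/\langle c\rangle$.

We use two results of Myers \cite[Theorem 1.1 and Lemma 2.1]{My}, which
do not require orientability. He calls a $\mathbb P^2$--irreducible,
boundary irreducible Haken manifold, other than a ball, \emph{excellent}
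if all its incompressible surfaces of Euler characteristic zero are
boundary parallel. The first result says that a nonempty proper
$1$--manifold in a compact connected $3$--manifold is homotopic rel
boundary to one with excellent exterior, provided it meets each boundary
sphere at least twice and each boundary projective plane at least once.
The second says that gluing an excellent manifold to itself along
disjoint boundary subsurfaces of negative Euler characteristic gives an
excellent manifold, provided these subsurfaces and their complement in
the boundary are incompressible.

Remove a ball around the vertex of the wedge and apply the first result
to the two remaining arcs. This gives a genus two handlebody in
$B_0/\langle c\rangle$ with excellent exterior, whose spine represents
$a$ and $b$. It lifts to six disjoint handlebodies in $B_0$. Write one of
them as $\Sigma\times I$, with $l=\partial\Sigma$ representing $[a,b]$.
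In the quotient, the exterior of $l$ is obtained from the exterior of the
handlebody by identifying two copies of $\Sigma$. It is therefore
excellent, and so hyperbolic by Thurston's theorem. Hence $W-O$ is
hyperbolic.

The manifold $W$ is irreducible, because $B$ is irreducible and no
$c^jl$ is null-homotopic in $B$. Its JSJ tori can be chosen to form a
$c^2$--invariant family \cite{MS}. A JSJ torus meeting $O$ is then itself
invariant, and meets $O$ transversely. An order three symmetry of a torus
with a fixed point has exactly three fixed points. But a closed surface
in $S^3$ meets $O$ an even number of times. So all the JSJ tori miss $O$,
and as $W-O$ is hyperbolic there are none. Finally, $W$ is not Seifert
fibered, since it has the hyperbolic filling $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
The manifold $W$ is the exterior of a nine-component link in $S^3$ whose
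linking numbers all vanish. Let $\rho=1/m$ for part (1) and
$\rho=(m+1)/m$ for part (2). Let $Y_m$ be obtained by surgery with
coefficients
$$\rho,\ -\rho,\ \rho\quad\text{on }T_0,\ T_1,\ T_2,\qquad\qquad
\frac{(-1)^j}{2m}\quad\text{on }c^jl .$$
Let $K$ and $K'$ be the cores at $T_0$ and $T_2$. For large $m$, the
hyperbolic Dehn surgery theorem shows that $Y_m$, $K$ and $K'$ are
hyperbolic, and that the nine cores are geodesics shorter than all other
primitive closed geodesics of $Y_m$. If $\rho=1/m$ then $Y_m$ is a
homology sphere.

The map $c$ changes the sign of every surgery coefficient. It preserves
the fillings on the curves $c^jl$, takes the filling of $T_1$ to that of
$T_0$, and takes the filling of $T_2$ to that of $T_1$. So it extends to
a homeomorphism from the exterior of $K$ to the exterior of $K'$. This
takes the meridian of $K$ to the slope $-\rho$ on $T_2$, while the
meridian of $K'$ is $\rho$. Their distance is $2m$ in part (1) and
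$2m(m+1)$ in part (2). By Proposition \ref{group},
$G_n(K)\cong G_n(K')$ whenever $n$ divides this distance.

We claim that $K$ and $K'$ are inequivalent for all large $m$. If they
are equivalent, Mostow rigidity gives an isometry of $Y_m$ taking $K$ to
$K'$. It permutes the nine cores, so it gives a homeomorphism $g$ of $W$
that preserves the filling slopes and takes $T_0$ to $T_2$. The mapping
class group of $W$ is finite. So if the claim fails, a single $g$ has
these properties for infinitely many $m$.

In terms of the meridian $\mu$ and preferred longitude $\lambda$ in
$S^3$, each filling slope is $\mu+mv$ with $v$ independent of $m$. On the
tori $T_i$ the class $v$ is $\pm\lambda$ or $\mu\pm\lambda$, and is
primitive. On the other six tori it is $\pm2\lambda$. Whenever $g$ takes
one torus to another we have $g(\mu+mv)=\epsilon(\mu'+mv')$ for a fixed
sign $\epsilon$ and infinitely many $m$. Hence
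\begin{equation}\label{signs}
g(\mu)=\epsilon\mu',\qquad g(v)=\epsilon v' .
\end{equation}
It follows that $g$ permutes the $T_i$ and extends to a homeomorphism of
$B$ permuting the curves $c^jl$. Up to signs, the coordinates of these
curves are the cyclic permutations of $(1,2,3)$. So $g$ permutes the
$T_i$ cyclically, and $g(T_1)=T_0$.

The intersection numbers $\mu\cdot v$ on $T_0,T_1,T_2$ are $1,-1,1$. By
\eqref{signs}, $g$ preserves orientation because $g(T_0)=T_2$, and
reverses orientation because $g(T_1)=T_0$. This contradiction proves the
claim.

For part (1), take $m$ to be a large multiple of $k!$. For part (2), take
$n=2m(m+1)$. All nine slopes have length comparable to $m$, so all nine
cores have length comparable to $m^{-2}$ \cite[Proposition 4.3]{NZ}. Thus
the systole $s$ of $Y_m$ tends to zero while $ns$ stays bounded away from
zero.
\end{proof}

\section{The generalized link groups}

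No single $G_n$ classifies links, even in $S^3$. By Proposition
\ref{group}, it is unchanged by $n$ full twists along a disk bounded by
an unknotted component. The whole sequence of groups does classify them,
and it recovers the ambient manifold as well.

\begin{corollary}
Let $L\subset Y$ and $L'\subset Y'$ be essential links. If
$G_n(L)\cong G_n(L')$ for all $n\ge3$, then the pairs $(Y,L)$ and
$(Y',L')$ are homeomorphic.
\end{corollary}
\begin{proof}
For $k\ge3$ let $h_k\colon X\to X'$ be given by Proposition \ref{group}
with $n=k!$. The twists along essential annuli and tori generate a finite
index subgroup of the mapping class group of $X$
\cite[Corollary 27.6]{J}. Hence some finite index subgroup $\mathcal M$
preserves each boundary torus, and acts on it by powers of one Dehn twist
or trivially. (The twist is along the fiber of the adjacent Seifert
piece. If $X=Q$ the mapping class group is finite.)

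Passing to a subsequence, write $h_k=hg_k$ with $h$ fixed and
$g_k\in\mathcal M$. If $L$ has $r$ components, then as $g$ ranges over
$\mathcal M$ the vectors of intersection numbers
$(hg(\mu_j)\cdot\mu_j')_j$ form a coset of a subgroup of $\Z^r$. This
coset meets $k!\,\Z^r$ for infinitely many $k$. Finitely generated
abelian groups are residually finite, so it contains $0$. The
corresponding homeomorphism $hg$ matches all the meridians, and extends
to the pairs.
\end{proof}

\end{document}
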